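\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[centertags]{amsmath}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssq}{\subseteq}
\newcommand{\id}{\mathrm{id}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\PER}{PER}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}

\title[Surviving sets and periodic orbits of Anosov diffeomorphisms]{Surviving sets and periodic orbits determine Anosov diffeomorphisms, except on surfaces}
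\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much of a hyperbolic system can be recovered from the surviving sets of its holes, or merely from its periodic orbits regarded as unordered sets. For transitive Anosov diffeomorphisms in dimension at least three, one recovers everything but the direction of time: a continuous map with the same periodic orbits is the diffeomorphism itself or its inverse.

On surfaces, not even the entropy can be recovered. Every Anosov or pseudo-Anosov map is a uniform limit of homeomorphisms of infinite topological entropy which have exactly the same surviving sets, bifurcation set and periodic orbits. Among Lipschitz maps, rigidity holds in all dimensions. As a consequence, escape rates determine a transitive Anosov diffeomorphism up to inversion.
\end{abstract}

\maketitle

\section{Introduction}

An open dynamical system consists of a map together with a \emph{hole} in its phase space. Most of the theory fixes the map and studies how the set of orbits avoiding the hole, and the rate at which the other orbits escape, depend on the hole; see for instance \cite{DY,KL,BY}. Fuhrmann, Gr\"oger and Passeggi \cite{FGP21} took up the inverse problem. For a transitive map of the interval or the circle, they collected the interval holes with a surviving endpoint in the \emph{bifurcation set}. They showed that periodic orbits appear in this set as stairs, deduced that it determines the entropy of piecewise monotone maps, and asked which other invariants it determines.

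In \cite{FGP26}, the same authors isolated the role of the periodic orbits. They proved that two mixing interval maps with the same periodic orbits, regarded as unordered sets, are equal, and that any two continuous maps of a compact interval with the same periodic orbits have the same entropy. They also posed the general problem of how far the periodic orbits of a chaotic map determine the map, naming Anosov, Axiom~A and pseudo-Anosov systems among its natural settings. Their proofs rest on the order of the interval, and we know of no earlier result on these higher-dimensional cases. In this article we solve the problem for transitive Anosov diffeomorphisms, for pseudo-Anosov maps and for a large class of attractors. The answer depends on the dimension.

We need a few definitions. Throughout, $(X,d)$ is a compact metric space without isolated points and $f\colon X\to X$ is a homeomorphism. A set $K$ is \emph{invariant} if $f(K)=K$. The orbit of $x$ is $\Ocal(x)=\{f^n(x): n\in\Z\}$, and $x$ is \emph{transitive} if $\Ocal(x)$ is dense. A hole is an open set $H\ssq X$. Its \emph{surviving set}\footnote{Entropy and periodic orbits are carried by this two-sided set. If the forward surviving sets of all open holes were given instead, our problem would be trivial: for every non-periodic $x$ asymptotic to a periodic orbit, $f(x)$ can be read off from the closures of forward orbits.} and the \emph{bifurcation set} of $f$ are
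\[
 \Scal_f(H):=\bigcap_{n\in\Z}f^{-n}(X\setminus H),
 \qquad
 \Bcal_f:=\{H: \partial H\cap\Scal_f(H)\neq\emptyset\}.
\]
Following \cite{FGP26}, the \emph{period spectrum} $\PER(g)$ of a continuous map $g$ is the set of its periodic orbits, each regarded as an unordered subset of $X$. The surviving sets determine the bifurcation set, which in turn determines the period spectrum (Proposition~\ref{p.data}). None of these data distinguishes $f$ from $f^{-1}$.

Our first result says that in dimension at least three this is the only ambiguity. It is proven in Section~\ref{s.A}.

\begin{mainthm}\label{t.A}
Let $f$ be a transitive Anosov diffeomorphism of a closed connected manifold $X$ of dimension at least three, or the restriction of a diffeomorphism to a mixing hyperbolic attractor $X$ of unstable dimension at least two. Let $g\colon X\to X$ be continuous.
\begin{enumerate}
\item If $g$ maps each periodic orbit of $f$ into itself, then $g=f^k$ for some $k\in\Z$.
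\item If $\PER(g)=\PER(f)$, then $g=f$ or $g=f^{-1}$. In particular, this holds if $g$ is a homeomorphism with $\Bcal_g=\Bcal_f$.
\end{enumerate}
\end{mainthm}

No hyperbolicity or smoothness is required of $g$. Thus the bifurcation set of $f$, taken up to homeomorphisms of $X$, determines $f$ among all homeomorphisms up to conjugacy and inversion.

Since rigidity also holds on the interval, one might expect the same on surfaces. In fact it fails there, even if one knows every surviving set. We say that a homeomorphism is \emph{supported in} an open set $U$ if it is the identity outside a compact subset of $U$.

\begin{mainthm}\label{t.B}
Let $f$ be an Anosov diffeomorphism or a pseudo-Anosov homeomorphism of a closed connected surface $X$.
\begin{enumerate}
\item Let $U\ssq X$ be open and connected, and let $x,y\in U$ be transitive points. Then there is a homeomorphism $h$, supported in $U$, which satisfies $h(x)=y$ and maps every closed $f$-invariant set onto itself.
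\item Arbitrarily close to $f$ in the uniform topology, there is a homeomorphism $g$ such that
\[
 \Scal_g(H)=\Scal_f(H)\ \text{ for every hole }H
 \qquad\text{and}\qquad \htop(g)=\infty .
\]
In particular, $\Bcal_g=\Bcal_f$ and $\PER(g)=\PER(f)$.
\end{enumerate}
\end{mainthm}

Hence the recovery of entropy established in \cite{FGP21,FGP26} breaks down on surfaces, already for the cat map. The examples are necessarily irregular, as our last result shows. Escape rates are defined in Section~\ref{s.data}.

\begin{mainthm}\label{t.C}
Let $f$ be a transitive Anosov diffeomorphism of a closed connected manifold $X$, or the restriction of a diffeomorphism to a mixing hyperbolic attractor $X$, of any positive unstable dimension. Let $g\colon X\to X$ be Lipschitz.
\begin{enumerate}
\item Both conclusions of Theorem~\ref{t.A} hold.
\item In the Anosov case, if every hole has the same escape rate for $f$ and for $g$ with respect to volume, then $g=f$ or $g=f^{-1}$.
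\end{enumerate}
\end{mainthm}

The contrast between Theorems~\ref{t.A} and~\ref{t.B} comes from the topology of surviving sets. If the unstable dimension is at least two, small holes have surviving sets which contain arcs. This was discovered by Hancock \cite{Han} and developed by Przytycki \cite{Prz}, and we use their method of pushing iterated paths away from a hole. Along such a path, a theorem of Sierpi\'nski prevents the exponent $k$ in $g(x)=f^k(x)$ from changing. This use of Sierpi\'nski's theorem is familiar from orbit equivalence on connected spaces, see \cite{BT}; there, however, all orbits are assumed to be preserved and not only the periodic ones.

On a surface, the surviving set of every non-empty hole is totally disconnected, so that we can cut the surface along curves of transitive points. The main new step is Proposition~\ref{p.straight}, by which a union of pieces cut out in this way can be rearranged along orbits into a single disc. To control the cuts we use the comparison relation and the thin sets of \cite{Buck,Kerr}, and a general position argument in the spirit of \cite{Lin}. The passage from discs to homeomorphisms is modelled on Oxtoby and Ulam \cite{OU}. Finally, we create entropy by the technique of Rees \cite{Rees} (see also \cite{BCL}), applied along a sequence of periodic orbits of the kind used in \cite{GIKN}.

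Theorem~\ref{t.B} does not decide whether the conjugacy class can be recovered when both maps are known to be hyperbolic. We leave this open:
\begin{center}
\emph{If a homeomorphism of the two-torus takes the period spectrum of one Anosov diffeomorphism to that of another, are the two conjugate up to inversion?}
\end{center}


\section{Surviving sets and induced invariants}\label{s.data}

We first explain how the period spectrum is obtained from data attached to holes.

\begin{prop}\label{p.data}
Let $f$ and $g$ be homeomorphisms of $X$. Each of the following statements implies the next.
\begin{enumerate}
\item $f$ and $g$ have the same closed invariant sets.
\item $\Scal_f(H)=\Scal_g(H)$ for every hole $H$.
\item $\Bcal_f=\Bcal_g$.
\item $\PER(f)=\PER(g)$.
\end{enumerate}
\end{prop}
\begin{proof}
The set $\Scal_f(H)$ is the largest closed invariant set disjoint from $H$, so (1) implies (2). Clearly (2) implies (3). If $F$ is finite, the hole $X\setminus F$ has boundary $F$. It therefore belongs to $\Bcal_f$ if and only if $F$ contains a periodic orbit. The periodic orbits are the minimal finite sets with this property.
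\end{proof}

If $X$ is a closed Riemannian manifold and $g\colon X\to X$ is continuous, the \emph{(upper) escape rate} of a hole $H$ is
\[
 \rho_g(H):=\limsup_{n\to\infty}-\frac1n\log\vol\Big(\bigcap_{j=0}^{n}g^{-j}(X\setminus H)\Big)\in[0,\infty].
\]

\begin{prop}\label{p.escape}
If $g$ is Lipschitz, then the function $\rho_g$ determines $\PER(g)$.
\end{prop}
\begin{proof}
Let $L\geq1$ be a Lipschitz constant, let $F$ be finite and non-empty, and put $H_r=\{x: d(x,F)>r\}$. If $F$ contains the orbit of a periodic point $x$, then the ball of radius $rL^{-n}$ about $x$ avoids $H_r$ up to time $n$. Hence $\rho_g(H_r)<\infty$ for all $r>0$. Otherwise no forward orbit stays in $F$, so the nested compact sets $\bigcap_{j=0}^n g^{-j}(X\setminus H_{1/n})$ have empty intersection. One of them is then empty, and $\rho_g(H_{1/n})=\infty$ for that $n$. Thus $\rho_g$ tells us which finite sets contain a periodic orbit.
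\end{proof}

\subsection{Hyperbolic attractors}\label{ss.attractors}

By a \emph{mixing hyperbolic attractor} of a $C^1$ diffeomorphism $f$ we mean a compact, locally maximal hyperbolic set $X$ on which $f$ is topologically mixing and which contains the unstable manifolds $W^u(x)$ of its points. We assume that these have dimension $u\geq1$, so that non-empty open subsets of $X$ are uncountable. If $f$ is a transitive Anosov diffeomorphism of a closed connected manifold, then the whole manifold is such an attractor, both for $f$ and for $f^{-1}$.

We fix an adapted Riemannian metric, so that $\|Df|_{E^s}\|\leq\lambda$ and $\|Df^{-1}|_{E^u}\|\leq\lambda$ for some $\lambda<1$. We write $d^u$ for the distance along unstable manifolds, which is infinite between different ones. Besides expansivity and the local product structure, we use the following standard facts \cite{Bow,KH}.
\begin{itemize}
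\item[(H1)] Periodic points are dense in $X$, and every sufficiently large integer occurs as a minimal period.
\item[(H2)] For all $x,y\in X$, the set $W^u(x)\cap W^s(y)$ is dense in $X$.
\item[(H3)] For each $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit in $X$ is $\eps$-shadowed by an orbit in $X$, which is periodic if the pseudo-orbit is.
\end{itemize}

\begin{lemma}\label{l.closure}
Let $X$ be a mixing hyperbolic attractor. If a continuous map $g\colon X\to X$ sends each periodic orbit of $f$ into itself, then $g(x)\in\overline{\Ocal(x)}$ for all $x\in X$.
\end{lemma}
\begin{proof}
Put $K=\overline{\Ocal(x)}$ and suppose that $y=g(x)\notin K$. Choose $x_+$ in the $\omega$-limit set and $x_-$ in the $\alpha$-limit set of $x$. For each $w\in W^u(x_+)\cap W^s(x_-)$, the set $K\cup\Ocal(w)$ is compact. We can choose $w$ such that $y\notin\Ocal(w)$. Indeed, if a first choice $w_0$ fails, then $K\cup\Ocal(w_0)\neq X$ because $X\setminus K$ is uncountable, and (H2) provides a point $w$ outside this compact invariant set.

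For each $\delta>0$ there is a periodic $\delta$-pseudo-orbit through $x$ in $K\cup\Ocal(w)$: follow the forward orbit of $x$, jump to a far backward iterate of $w$, follow $\Ocal(w)$ to a far forward iterate, and jump to the backward orbit of $x$. By (H3), there are periodic points $x_n\to x$ whose orbits avoid a fixed neighbourhood of $y$. This contradicts the fact that $g(x_n)\in\Ocal(x_n)$ and $g(x_n)\to y$.
\end{proof}

\begin{lemma}\label{l.power}
Let $X$ be a mixing hyperbolic attractor. If $\PER(f^k)=\PER(f)$, then $k=\pm1$.
\end{lemma}
\begin{proof}
Clearly $k\neq0$. If $|k|\geq2$, then (H1) gives a periodic orbit whose period is a multiple of $|k|$. It splits into $|k|$ orbits of $f^k$.
\end{proof}


\section{Proof of Theorem \ref{t.A}}\label{s.A}

If $f$ is Anosov and $\dim X\geq3$, then $E^u$ or $E^s$ has dimension at least two. The theorem is unchanged when $f$ is replaced by $f^{-1}$. We may therefore assume throughout this section that $X$ is a mixing hyperbolic attractor with $u\geq2$. We fix periodic points $p$ and $q$ on different orbits.

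\begin{lemma}\label{l.paths}
There is a closed invariant set $Z$, disjoint from $W^u(p)\setminus\{p\}$, with the following property. Any two points of $W^u(p)\cap W^s(q)$ are joined by a path in $W^u(p)\setminus\{p\}$ all of whose points $x$ satisfy $\overline{\Ocal(x)}\ssq\Ocal(x)\cup Z$.
\end{lemma}
\begin{proof}
Put $P=\Ocal(p)$. Let $\Sigma$ be the intersection of $X$ with the union of small closed local stable manifolds of the points of $P$. By expansivity, there is $c>0$ such that distinct points of $\Sigma$ have $d^u$-distance at least $c$.

The local unstable manifolds form a compact family of $C^1$ discs. Hence, for all small $r>0$ and every $z\in X$, there is a homeomorphism $\chi_z$ from the closed ball of radius $r$ in $\R^u$ onto a neighbourhood of $z$ in $W^u(z)$ which sends $0$ to $z$ and distorts distances by a factor of at most $2$. Fix such an $r$ with $4r<c$ and $2r<d(\Sigma,\Ocal(q))$. Let $\Omega$ be the union, over $z\in\Sigma$, of the images of the open ball under $\chi_z$. Then $\Omega$ has positive distance from $\Ocal(q)$, and $d^u(y,\Sigma)\geq r/2$ for all $y\notin\Omega$. Moreover:
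\begin{itemize}
\item[$(*)$] Every path in an unstable manifold with endpoints outside $\Omega$ is uniformly within $d^u$-distance $3r$ of a path which has the same endpoints and avoids $\Omega$.
\end{itemize}
Indeed, since $u\geq2$, we can first move the path by less than $r$ so that it misses the discrete set of points of $\Sigma$ in that unstable manifold. We then push it radially onto the boundaries of the pairwise disjoint images of the charts $\chi_z$, $z\in\Sigma$. This moves points by at most $2r$.

Choose a multiple $m$ of the period of $p$ with $3\sum_{j\geq1}\lambda^{mj}\leq1/4$, and put $F=f^m$. By the local product structure, there is an open neighbourhood $U$ of $P$ in $X$ on which $d^u(\cdot,\Sigma)<r/4$. Set
\[
 Z:=P\cup\bigcup_{i=0}^{m-1}f^i(\Scal_F(U)).
\]
This set is closed and $f$-invariant. Each set $f^i(\Scal_F(U))$ is closed and $F$-invariant and does not contain $p$, so it is disjoint from $W^u(p)$. Hence $Z\cap W^u(p)=\{p\}$.

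Now take two points of $W^u(p)\cap W^s(q)$. Since $W^u(p)$ is a copy of $\R^u$, we can join them by a path $\gamma$ in $W^u(p)\setminus\{p\}$. Choose $n_0$ so large that $4r\lambda^{mn_0}<d^u(p,\gamma)$ and that the endpoints of $F^n\circ\gamma$ lie outside $\Omega$ for all $n\geq n_0$. Put $\gamma_{n_0-1}=\gamma$. For $n\geq n_0$, define $\gamma_n$ by letting $F^n\circ\gamma_n$ be the path obtained from $F^n\circ\gamma_{n-1}$ by $(*)$. Then $d^u(\gamma_n(t),\gamma_{n-1}(t))\leq3r\lambda^{mn}$ for all $t$. So the paths $\gamma_n$ converge uniformly to a path $\gamma_\infty$ in $W^u(p)\setminus\{p\}$ with the given endpoints. For $n\geq n_0$ and all $t$,
\[
 d^u\big(F^n\gamma_\infty(t),F^n\gamma_n(t)\big)\leq3r\sum_{j\geq1}\lambda^{mj}\leq r/4 .
\]
As $F^n\gamma_n(t)\notin\Omega$, it follows that $F^n\gamma_\infty(t)\notin U$. Thus, for every point $x$ of $\gamma_\infty$, the $\omega$-limit set of $x$ under $F$ lies in $\Scal_F(U)$, and its $\omega$-limit set under $f$ lies in $Z$. Its $\alpha$-limit set under $f$ is $P$.
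\end{proof}

We use Sierpi\'nski's theorem \cite[Chapter V]{Nad} in the following form: if $[0,1]$ is a union of countably many pairwise disjoint closed sets, then only one of them is non-empty.

\begin{proof}[Proof of Theorem~\ref{t.A}]
Suppose that $g$ maps each periodic orbit of $f$ into itself. Consider the closed sets
\[
 C_k=\{x: g(x)=f^k(x)\}\quad(k\in\Z),\qquad C_*=g^{-1}(Z).
\]
Let $\gamma$ be a path as in Lemma~\ref{l.paths}. By Lemma~\ref{l.closure}, these sets cover $\gamma$. No point of $\gamma$ lies in two of them, because the points of $\gamma$ are not periodic and their orbits miss $Z$. By Sierpi\'nski's theorem, $\gamma$ lies in a single one of the sets. Consequently, so does all of $W^u(p)\cap W^s(q)$, and by (H2) that set equals $X$.

Since $Z\neq X$, there is a periodic orbit outside $Z$ by (H1), and this orbit misses $C_*$. Hence $C_k=X$ for some $k$, which proves (1). Point (2) follows from (1), Lemma~\ref{l.power} and Proposition~\ref{p.data}.
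\end{proof}


\section{Proof of Theorem \ref{t.B}}\label{s.B}

In this section, $f$ is an Anosov diffeomorphism or a pseudo-Anosov homeomorphism of a closed connected surface $X$, and $N$ denotes its set of non-transitive points. In the Anosov case, $f$ is conjugate to a linear automorphism of the torus \cite{Fra,New}, and we may assume that it is one. In both cases, $f$ is a finite-to-one factor of an irreducible shift of finite type, and the segments of its stable and unstable foliations become arbitrarily dense as their length grows \cite{KH,FLP}. These facts only enter through the next lemma.

\begin{lemma}\label{l.surface}
The following hold.
\begin{enumerate}
\item Both $N$ and $X\setminus N$ are dense.
\item Every closed invariant set other than $X$ is totally disconnected.
\item Let $x$ be a periodic point of minimal period $n$, let $B$ be a neighbourhood of $x$, and let $\eps>0$. Then there is an $\eps$-dense periodic orbit which has a proportion of at least $(1-\eps)/n$ of its points in $B$.
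\end{enumerate}
\end{lemma}
\begin{proof}
Periodic points and transitive points are dense in an irreducible shift of finite type, which gives (1). For (3), lift $x$ to a periodic sequence $www\cdots$. Take a word $v$ such that $wvw$ is allowed and $v$ contains all allowed words of a sufficiently large length. If $\ell$ is large, the periodic sequence with repeating block $w^\ell v$ projects to an orbit as required.

For (2), suppose that a closed invariant set $K$ contains a non-degenerate continuum $C$. Passing to a subcontinuum, we may assume that $C$ lies in a product box of the two foliations. One of the two coordinate projections of $C$ is a non-degenerate interval. So, possibly after replacing $f$ by $f^{-1}$, there is an unstable segment $J$ each of whose points is joined to $C$ by a stable segment of bounded length. As $n\to\infty$, the segments $f^n(J)$ become arbitrarily dense and lie in arbitrarily small neighbourhoods of $K$. Hence $K=X$.
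\end{proof}

\subsection{Thin sets}

For a compact set $K$ and an open set $V$, we write $K\prec V$ if there are compact sets $K_1,\dots,K_r$ covering $K$ and integers $n_1,\dots,n_r$ such that the sets $f^{n_i}(K_i)$ are pairwise disjoint subsets of $V$. A compact set $K$ is \emph{thin} if $K\prec V$ for every non-empty open set $V$.

\begin{lemma}\label{l.thin}
Let $K,K'$ be compact sets, and let $V,V'$ be disjoint non-empty open sets.
\begin{enumerate}
\item If $K\prec V$, then the same holds for all closed subsets and iterates of $K$, and for some compact neighbourhood of $K$. If also $K'\prec V'$, then $K\cup K'\prec V\cup V'$.
\item Closed subsets, iterates and finite unions of thin sets are thin. A point is thin if and only if it is transitive. In particular, thin sets are disjoint from $N$.
\item If $T$ is thin and $K\setminus W$ is thin for every open $W\supseteq T$, then $K$ is thin.
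\item Suppose that $K=K_1\cup\dots\cup K_r$, where the sets $f^{n_i}(K_i)$ are compact subsets of $V$ with thin pairwise intersections. Then $K\prec V\cup V'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (1) is immediate, since disjoint compact sets have disjoint compact neighbourhoods. Point (2) follows, because every non-empty open set contains two disjoint ones. By (1), a thin set $T$ has an open neighbourhood $W$ with $\overline W\prec V'$. If $K\setminus W\prec V$, we obtain $K\prec V\cup V'$. This proves (3). For (4), apply the same argument to the thin set
\[
 T=\bigcup_{i\neq j}f^{-n_i}\big(f^{n_i}(K_i)\cap f^{n_j}(K_j)\big),
\]
and observe that the sets $f^{n_i}(K_i\setminus W)$ are pairwise disjoint.
\end{proof}

We use the Schoenflies theorem and two of its standard consequences \cite[Sections 10 and 13]{Moi}. By an arbitrarily small homeomorphism supported in a given neighbourhood of an arc, one can move the arc off a given compact totally disconnected set; and if the arc lies in the plane, one can make it polygonal in the same way.

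\begin{lemma}\label{l.arc}
Let $I$ be an arc in an open set $U$, and let $V$ be non-empty and open. Then there are homeomorphisms $\psi$, supported in $U$ and arbitrarily close to the identity, with $\psi(I)\prec V$.
\end{lemma}
\begin{proof}
Choose disjoint non-empty open sets $V_1,V_2,V_3\ssq V$, where $V_1$ is an open disc which we identify with the plane. To \emph{perturb} will mean to apply an arbitrarily small homeomorphism supported in $U$. Each condition below persists under the later perturbations if these are small enough.

By Lemma~\ref{l.surface}(2), we can perturb $I$ so that it misses $\Scal_f(V_1)$. Then $I$ is a union of consecutive subarcs $I_1,\dots,I_r$ with $f^{n_i}(I_i)\ssq V_1$ for suitable $n_i$. After another perturbation, the endpoints of these subarcs are transitive, and so they have an open neighbourhood $W$ with $\overline W\prec V_3$. Shorten each $I_i$ at both ends to obtain pairwise disjoint arcs $I_i'$ such that the closure of $I\setminus\bigcup_i I_i'$ lies in $W$.

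The arcs $I_i'$ have disjoint neighbourhoods, so they can be perturbed independently of one another. Conjugating by $f^{n_i}$, we see that the same is true of the arcs $J_i=f^{n_i}(I_i')\ssq V_1$. We make the $J_i$ polygonal and put them in general position, so that there are only finitely many intersection points, each lying on exactly two arcs. Near each intersection point we apply one small homeomorphism to both arcs, so as to make that point transitive. Now Lemma~\ref{l.thin}(4) gives $\bigcup_iI_i'\prec V_1\cup V_2$, and therefore $I\prec V$.
\end{proof}

Let $R=[-1,1]\times[0,1]$. A \emph{rational segment} is a horizontal or vertical segment in $R$ with rational endpoints. A \emph{thin chart} is an embedding $R\to X$ which maps every rational segment onto a thin set.

\begin{lemma}\label{l.chart}
Let $\phi\colon R\to X$ be an embedding and let $T$ be a thin, possibly empty, set. Then there are homeomorphisms $\psi$ of $X$, arbitrarily close to the identity and fixing $T$ pointwise, such that $\psi\circ\phi$ is a thin chart.
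\end{lemma}
\begin{proof}
The homeomorphisms fixing $T$ pointwise form a completely metrizable space in the uniform topology. Let $I$ be a rational segment with $\phi(I)\cap T=\emptyset$, and let $V\neq\emptyset$ belong to a countable base of $X$. The condition $\psi(\phi(I))\prec V$ is open by Lemma~\ref{l.thin}(1), and dense by Lemma~\ref{l.arc} with $U=X\setminus T$. By Baire's theorem, for a dense set of $\psi$ all these arcs $\psi(\phi(I))$ are thin. If $I$ is any rational segment and $W\supseteq T$ is open, then $\psi(\phi(I))\setminus W$ is covered by finitely many of them. Hence $\psi(\phi(I))$ is thin by Lemma~\ref{l.thin}(3).
\end{proof}

A \emph{thin disc} is a closed topological disc with thin boundary. Taking $T=\emptyset$, we see that every point has arbitrarily small neighbourhoods which are thin discs. Taking $T=\partial D$, we see that every thin disc $D$ is the image of a thin chart, whose restriction to $\partial R$ can be any homeomorphism onto $\partial D$.

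\subsection{Rearranging sets along orbits}

For $A\ssq N$ put $\Fr(A)=\overline A\cap\overline{N\setminus A}$, the closures being taken in $X$. We call $A$ \emph{admissible} if $\Fr(A)$ is thin. The admissible sets form an $f$-invariant algebra of subsets of $N$, which contains $D\cap N$ for every thin disc $D$. The closures of two disjoint admissible sets meet in a thin set.

Since $N$ is dense, $X=\overline A\cup\overline{N\setminus A}$. So if $C$ is connected and misses $\Fr(A)$, then $C\cap N$ is either contained in $A$ or disjoint from $A$. If $A$ is admissible, this applies to small connected neighbourhoods of any point of $N$.

An \emph{exchange} is a permutation $\tau$ of $N$ such that $\tau(x)\in\Ocal(x)$ for all $x$, and such that $\tau$ and $\tau^{-1}$ take admissible sets to admissible sets. The exchanges form a group. If a permutation of $N$ agrees with an iterate of $f$ on each element of a finite partition into admissible sets, then it is an exchange, and we call it \emph{finite}. Finite exchanges form a subgroup.

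\begin{lemma}\label{l.swap}
Let $B$ be admissible, and let $V$ be an open set disjoint from $B$ with $\overline B\prec V$. Then there is a finite exchange which swaps $B$ with a subset of $V$ and fixes all other points.
\end{lemma}
\begin{proof}
Take $K_i$ and $n_i$ as in the definition of $\overline B\prec V$. Enlarging the $K_i$ slightly, we may assume that they are finite unions of thin discs. Then $B$ splits into admissible sets $B_i\ssq K_i$, and we swap each $B_i$ with $f^{n_i}(B_i)$.
\end{proof}

A \emph{crosscut} of a disc $D$ is an arc in $D$ which meets $\partial D$ exactly in its endpoints. The following statement is the heart of the proof.

\begin{prop}\label{p.straight}
Let $D$ be a thin disc, let $\alpha\ssq\partial D$ be an arc, and let $A$ be an admissible set with $\emptyset\neq A\subsetneq D\cap N$. Then there are a thin crosscut $\gamma$ of $D$ with the same endpoints as $\alpha$, and an exchange $\rho$ fixing all points outside $D$, such that
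\[
 \rho(A)=D_\alpha\cap N,
\]
where $D_\alpha\ssq D$ is the disc bounded by $\alpha\cup\gamma$.
\end{prop}
\begin{proof}
By means of a thin chart, we identify $D$ with $R$ in such a way that $\alpha$ is the left half of $\partial R$, with endpoints $(0,1)$ and $b=(0,0)$. For $j\geq0$ put
\[
 T_j=[-2^{-j},2^{-j}]\times[0,2^{-j}],\qquad D_j=\overline{T_j\setminus T_{j+1}},\qquad a_j=(0,2^{-j}).
\]
The sets $T_j$ and $D_j$ are thin discs. The plan is to straighten $A$ in one $D_j$ after the other, pushing the error towards the transitive point $b$.

We construct finite exchanges $\sigma_j$ which fix all points outside $T_j$, and thin crosscuts $\gamma_j$ of $D_j$ from $a_j$ to $a_{j+1}$. Let $L_j\ssq D_j$ be the closed disc to the left of $\gamma_j$, and put $A_0=A$ and $A_{j+1}=\sigma_j(A_j)$. We require that
\begin{equation}\label{e.step}
 A_{j+1}\cap D_j=L_j\cap N
 \qquad\text{and}\qquad
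 \emptyset\neq A_{j+1}\cap T_{j+1}\neq N\cap T_{j+1}.
\end{equation}

\emph{The inductive step.} Call the points of $A_j$ black and the other points of $N$ white. When we apply an exchange, the points carry their colours along. By assumption, $T_j$ contains both colours.

We first arrange that $T_{j+1}$ contains both colours. Suppose that it contains, say, no black point. Then there is a non-empty open subset of $\Int D_j$ in which all points of $N$ are black. Pick a transitive point in it. A small thin disc about this point has an iterate inside $\Int T_{j+1}$, and we swap the points of $N$ in the disc with those in its iterate.

Next, choose non-empty open sets $V_{\mathrm b},V_{\mathrm w}\ssq\Int T_{j+1}$ in which all points of $N$ are black and white, respectively. We take them so small that both colours also occur in the rest of $T_{j+1}$. Let $A'$ be the current set of black points. Tile $D_j$ by the squares of a dyadic grid. The set $\Fr(A')$ is thin, and so is the union of the grid lines. Consider the squares which miss $\Fr(A')$; each contains points of only one colour. Replace each of them by a slightly smaller concentric closed square, and let $K$ be the closure of the part of $D_j$ outside the smaller squares. If we first take the grid fine enough and then shrink the squares little enough, Lemma~\ref{l.thin}(1) gives
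\[
 K\prec V_{\mathrm b}\qquad\text{and}\qquad K\prec V_{\mathrm w}.
\]

The smaller squares are pairwise disjoint and lie in $\Int D_j$. So there is a crosscut $\gamma_j$ from $a_j$ to $a_{j+1}$, made of finitely many rational segments, which has the black squares on its left and the white squares on its right. To obtain it, start with the straight segment, which lies in the grid, and push a narrow finger around each square that is on the wrong side. This crosscut is thin.

The black points of $D_j\setminus L_j$ and the white points of $L_j$ form two admissible subsets of $K$. Using Lemma~\ref{l.swap}, we swap the former with a subset of $V_{\mathrm w}$ and the latter with a subset of $V_{\mathrm b}$. The composition $\sigma_j$ of all the swaps made in this step satisfies \eqref{e.step}.

\emph{Passing to the limit.} The set $\gamma=\{b\}\cup\bigcup_j\gamma_j$ is a crosscut of $D$, and $D_\alpha=\{b\}\cup\bigcup_jL_j$. As $b$ is transitive, $\gamma$ is thin by Lemma~\ref{l.thin}(3).

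Put $\rho_j=\sigma_j\circ\dots\circ\sigma_0$. If $x\in N$, then $b\notin\overline{\Ocal(x)}$, so that $\Ocal(x)$ misses $T_j$ for all large $j$. Hence the restrictions of the $\rho_j$ to $\Ocal(x)$ are eventually constant. This defines a permutation $\rho$ of $N$ which preserves every orbit. The permutation $\rho\circ\rho_j^{-1}$ fixes all points outside $T_{j+1}$. Together with \eqref{e.step}, this gives $\rho(A)=D_\alpha\cap N$.

It remains to show that $\rho(B)$ and $\rho^{-1}(B)$ are admissible whenever $B$ is. Put $C_j=\rho_j^{-1}(T_{j+1}\cap N)$. The sets $\rho(B)$ and $\rho_j(B)$ agree outside $T_{j+1}$, while $\rho^{-1}(B)$ and $\rho_j^{-1}(B)$ agree outside $C_j$. Therefore
\begin{equation}\label{e.frontier}
 \Fr(\rho B)\ssq\Fr(\rho_jB)\cup T_{j+1},
 \qquad
 \Fr(\rho^{-1}B)\ssq\Fr(\rho_j^{-1}B)\cup\overline{C_j}.
\end{equation}
Given a non-empty open set $V$, choose disjoint non-empty open sets $V_1,V_2,V_3\ssq V$. Since $b$ is transitive, there are $j$ and $m$ with $f^m(T_{j+1})\ssq V_1$. In particular $T_{j+1}\prec V_1$. The set $C_j$ is a finite disjoint union of admissible sets on each of which $f^m\circ\rho_j$ is an iterate of $f$. Their images are disjoint admissible subsets of $f^m(T_{j+1})$, so the closures of these images have thin pairwise intersections. By Lemma~\ref{l.thin}(4), $\overline{C_j}\prec V_1\cup V_2$. Finally, $\Fr(\rho_j^{\pm1}B)\prec V_3$ because these sets are thin. Now \eqref{e.frontier} yields $\Fr(\rho^{\pm1}B)\prec V$, as required.
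\end{proof}

\subsection{Homeomorphisms preserving all invariant sets}

Let $G$ be the group of those homeomorphisms of $X$ which map every closed invariant set onto itself. It contains $f$, and its elements preserve $N$.

\begin{proof}[Proof of Theorem~\ref{t.B}(1)]
We may assume that $x\neq y$. Choose an embedding of $R$ in $U$ such that $x$ and $y$ lie in the image of $\{0\}\times(0,1)$. By Lemma~\ref{l.chart} with $T=\{x,y\}$, we may assume that it is a thin chart. Let $D$ be its image.

By a \emph{matching} we mean a triple $(\Pcal,h,\tau)$ of the following kind:
\begin{itemize}
\item $\Pcal$ is a finite decomposition of $D$ into thin discs with disjoint interiors;
\item $h$ is a homeomorphism of $D$ which fixes $\partial D$ pointwise and maps each $P\in\Pcal$ onto a thin disc;
\item $\tau$ is an exchange with $\tau(P\cap N)=h(P)\cap N$ for all $P\in\Pcal$.
\end{itemize}
We start from the matching $(\Pcal_0,h_0,\id)$, where $\Pcal_0$ consists of the left and right halves of $D$, and $h_0$ preserves both halves and slides $x$ to $y$ along their common side.

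Given a matching, cut some $P\in\Pcal$ along a thin crosscut into two discs $P_1$ and $P_2$. Apply Proposition~\ref{p.straight} to the disc $h(P)$, the arc $\alpha=h(P_1\cap\partial P)$ and the set $A=\tau(P_1\cap N)$. This gives a crosscut $\gamma$ and an exchange $\rho$. By the Schoenflies theorem, we can redefine $h$ on $\Int P$ so that it maps $P_1$ onto the disc bounded by $\alpha\cup\gamma$. Replacing $\tau$ by $\rho\circ\tau$, we obtain a matching in which $P$ has been replaced by $P_1$ and $P_2$. Since $(h(\Pcal),h^{-1},\tau^{-1})$ is a matching as well, we can equally prescribe the crosscut in $h(P)$.

Using a fine grid in a thin chart, any thin disc can be cut into arbitrarily small discs by finitely many successive thin crosscuts. Doing so alternately on the two sides, we obtain matchings $(\Pcal_k,h_k,\tau_k)$ such that the meshes of $\Pcal_k$ and $h_k(\Pcal_k)$ tend to zero, and such that for $l\geq k$ and $P\in\Pcal_k$ we have $h_l(P)=h_k(P)$ and $h_l=h_k$ on $\partial P$. Hence $h_k$ and $h_k^{-1}$ converge uniformly. The limit $h$ of the $h_k$ is thus a homeomorphism of $D$ which fixes $\partial D$ pointwise and satisfies $h(x)=y$. We extend it by the identity.

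If $z\in D\cap N$, then $h(z)$ and $\tau_k(z)$ lie in the same element of $h_k(\Pcal_k)$. So $h(z)=\lim_k\tau_k(z)\in\overline{\Ocal(z)}$. In the same way, $h^{-1}(z)=\lim_k\tau_k^{-1}(z)\in\overline{\Ocal(z)}$. Every closed invariant set other than $X$ is contained in $N$, and therefore $h\in G$.
\end{proof}

\begin{cor}\label{c.move}
Let $y_1,\dots,y_r$ be distinct transitive points in a connected open set $U$, and let $V_1,\dots,V_r\ssq U$ be non-empty open sets, not necessarily distinct. Then there is $h\in G$, supported in $U$, with $h(y_i)\in V_i$ for all $i$.
\end{cor}
\begin{proof}
Choose transitive points $y_i'\in V_i$ such that all $2r$ points $y_i,y_i'$ are distinct. Move each $y_i$ to $y_i'$ by an element of $G$ supported in the connected open set obtained from $U$ by removing the other $2r-2$ points.
\end{proof}

\subsection{Creating entropy}

Fix $\eta>0$. We obtain the map $g$ of Theorem~\ref{t.B}(2) as a limit of conjugates of $f$ by elements of $G$. For each $k\geq1$ we are going to choose
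\begin{itemize}
\item a periodic point $x_k$ of minimal period $n_k$, and a closed disc $B_k$ with $x_k\in\Int B_k$;
\item a finite set $E_k\ssq\Int B_k$ of transitive points, and numbers $\delta_k,\eps_k>0$;
\item a map $m_k\in G$ supported in $\Int B_k$.
\end{itemize}
The discs $f^j(B_k)$ with $0\leq j<n_k$ will be pairwise disjoint. We call them \emph{levels} and denote their union by $W_k$. We put $h_{-1}=h_0=\id$ and
\[
 m_{k,j}=f^jm_kf^{-j},\qquad M_k=m_{k,0}\circ\dots\circ m_{k,n_k-1},\qquad h_k=M_1\circ\dots\circ M_k .
\]
All these maps belong to $G$. The map $M_k$ preserves each level and is the identity outside $W_k$. Further, we set
\begin{align*}
 \Sigma_k&=\{h_{k-1}(f^j(e)): e\in E_k,\ 0\leq j<n_k\},\\
 d_k(y,y')&=\max_{0\leq j<n_k}d\big(h_{k-1}(f^j(y)),h_{k-1}(f^j(y'))\big).
\end{align*}
Note that $\Sigma_k$ is a finite set of transitive points, and that $\Sigma_k$ and $d_k$ involve only the maps $m_1,\dots,m_{k-1}$.

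The $k$-th step of the construction determines $x_k$, $\delta_k$, $B_k$, $E_k$, $m_{k-1}$ and $\eps_k$, in this order. For $k=1$, we omit (e) and all conditions involving $J_1$ or data of a previous step.

\begin{itemize}
\item[(a)] Choose $x_k$ such that $\Ocal(x_k)$ is $1/k$-dense, neither $x_k$ nor $f^{-1}(x_k)$ lies in $W_{k-1}$, and the set
\[
 J_k=\{0\leq t<n_k: f^t(x_k)\in\Int B_{k-1}\}
\]
satisfies $\#J_k\cdot n_{k-1}\geq(1-2^{-k})\,n_k$. This is possible by Lemma~\ref{l.surface}(3), since a sufficiently dense orbit has a point outside the compact set $W_{k-1}\cup f(W_{k-1})\neq X$.

\item[(b)] Choose $\delta_k\leq\delta_{k-1}/2$ such that every point within distance $2\delta_k$ of $\Ocal(x_k)$ has a $2/k$-dense orbit.

\item[(c)] Choose $B_k$ so small that the levels are pairwise disjoint and have diameter less than $\delta_k$, that $W_k\cup f(W_k)\neq X$, and that $f^t(B_k)\ssq\Int B_{k-1}$ for $t\in J_k$. For $j\in\{-1,0,n_k-1,n_k\}$, we also require that $f^j(B_k)$ misses $W_{k-1}$, and that $h_{k-2}(f^j(B_k))$ has diameter less than $2^{-k}\eta$ and misses $\Sigma_1\cup\dots\cup\Sigma_{k-1}$. The last condition can be met because $h_{k-2}(f^j(x_k))\in N$.

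\item[(d)] Choose $E_k$ so large that $\log\#E_k\geq kn_k$ and that there is a surjection $c\colon E_k\to(E_{k-1})^{J_k}$. Fix such a surjection and write $c(e)=(c_t(e))_{t\in J_k}$.

\item[(e)] The points $f^t(e)$, with $e\in E_k$ and $t\in J_k$, are distinct transitive points of $\Int B_{k-1}$. Using Corollary~\ref{c.move}, choose $m_{k-1}$ so that it moves each $f^t(e)$ very close to $c_t(e)$. Precisely, for all $e,e'\in E_k$, $t\in J_k$ and $i<k$, we require that
\[
 d_{k-1}\big(c_t(e),c_t(e')\big)>\eps_i
 \ \Longrightarrow\
 d_{k-1}\big(m_{k-1}(f^t(e)),m_{k-1}(f^t(e'))\big)>\eps_i .
\]

\item[(f)] Choose $\eps_k$ smaller than the $d_k$-distance between any two distinct points of $E_k$.
\end{itemize}

We put $g_k=h_kfh_k^{-1}$. The next three lemmas, together with Proposition~\ref{p.data}, prove Theorem~\ref{t.B}(2).

\begin{lemma}\label{l.limit}
The maps $g_k$ converge uniformly to a homeomorphism $g$ at distance at most $2\eta$ from $f$. For all $k$, all $e\in E_k$ and $0\leq j<n_k$, we have
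\[
 g^j(h_{k-1}(e))=h_{k-1}(f^j(e)).
\]
\end{lemma}
\begin{proof}
The map $M_k$ is the product of the commuting maps $m_{k,j}$ with $0\leq j<n_k$, and $fM_kf^{-1}$ is the product of the commuting maps $m_{k,j}$ with $1\leq j\leq n_k$. Hence $M_kfM_k^{-1}=m_{k,0}\,m_{k,n_k}^{-1}f$. Put $u_j=h_{k-1}m_{k,j}h_{k-1}^{-1}$. Since $g_{k-1}^{-1}u_jg_{k-1}=u_{j-1}$, we get
\begin{equation}\label{e.change}
 g_k=u_0\,u_{n_k}^{-1}\,g_{k-1},
 \qquad
 g_k^{-1}=u_{n_k-1}\,u_{-1}^{-1}\,g_{k-1}^{-1}.
\end{equation}
The map $u_j$ is the identity outside $h_{k-1}(f^j(B_k))$. For the four values of $j$ in \eqref{e.change}, this set equals $h_{k-2}(f^j(B_k))$, because $f^j(B_k)$ misses $W_{k-1}$. By (c), each of the four maps moves points by less than $2^{-k}\eta$. So both $g_k$ and $g_k^{-1}$ converge uniformly, and the first assertion follows.

Let $e\in E_k$ and $1\leq j<n_k$, and put $y=h_{k-1}(f^{j-1}(e))$ and $y'=h_{k-1}(f^j(e))$, so that $g_{k-1}(y)=y'$. For every $l\geq k$, the point $y'$ lies outside $h_{l-1}(B_l\cup f^{n_l}(B_l))$. For $l=k$ this holds because the levels are disjoint, and for $l>k$ it holds by (c), as $y'\in\Sigma_k$. By \eqref{e.change} and induction, $g_l(y)=y'$ for all $l\geq k$. Hence $g(y)=y'$.
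\end{proof}

\begin{lemma}
The maps $f$ and $g$ have the same closed invariant sets.
\end{lemma}
\begin{proof}
We have $h_k^{-1}=M_k^{-1}h_{k-1}^{-1}$, and $M_k^{-1}$ moves points by less than $\delta_k$. So the maps $h_k^{-1}$ converge uniformly to a continuous map $\pi$. From $h_k^{-1}g_k=fh_k^{-1}$ we obtain $\pi g=f\pi$.

Let $y\in X$ and $y_k=h_k^{-1}(y)$. If $y_k\neq y_{k-1}$, then $y_k\in W_k$. Since $d(\pi(y),y_k)\leq\sum_{l>k}\delta_l\leq\delta_k$, the point $\pi(y)$ then lies within distance $2\delta_k$ of $\Ocal(x_k)$, and its $f$-orbit is $2/k$-dense by (b). If $\pi(y)\in N$, this happens for only finitely many $k$. Thus
\begin{equation}\label{e.fibre}
 \pi(y)\in N\quad\Longrightarrow\quad y=h_k(\pi(y))\ \text{ for all large }k .
\end{equation}
In particular, every point of $N$ has at most one preimage under $\pi$.

Let $K\neq X$ be closed and $f$-invariant. As $h_k\in G$, we have $\pi(K)\ssq K$, and \eqref{e.fibre} gives $\pi^{-1}(K)\ssq K$. Hence $K=\pi^{-1}(K)$, and this set is $g$-invariant. We also see that $\pi(N)\ssq N$.

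Conversely, let $K'$ be closed and $g$-invariant. Then $K=\pi(K')$ is closed and $f$-invariant. If $K\neq X$, then $K\ssq N$, so that $K'=\pi^{-1}(K)=K$. If $K=X$, then $K'$ contains every $y\in N$, because $y$ is the only preimage of $\pi(y)$. As $N$ is dense, $K'=X$.
\end{proof}

\begin{lemma}
We have $\htop(g)=\infty$.
\end{lemma}
\begin{proof}
Let $s_k(\eps)$ be the largest cardinality of a subset of $E_k$ whose points have pairwise $d_k$-distances greater than $\eps$. By Lemma~\ref{l.limit}, the map $g$ has an $(n_k,\eps)$-separated set with $s_k(\eps)$ elements.

Let $k\geq2$ and $t\in J_k$. The points $f^{t+j}(x_k)$ with $0\leq j<n_{k-1}$ lie in $W_{k-1}$, whereas $f^{n_k}(x_k)=x_k$ does not. Hence $t+n_{k-1}\leq n_k$. For $e\in E_k$ and $0\leq j<n_{k-1}$, the definition of $M_{k-1}$ gives
\[
 h_{k-1}(f^{t+j}(e))=h_{k-2}\big(f^j(m_{k-1}(f^t(e)))\big).
\]
It follows that $d_k(e,e')\geq d_{k-1}(m_{k-1}(f^t(e)),m_{k-1}(f^t(e')))$ for all $e,e'\in E_k$. By (d) and (e), we conclude that
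\[
 s_k(\eps_i)\geq s_{k-1}(\eps_i)^{\#J_k}\qquad(i<k).
\]
Moreover, $\log s_i(\eps_i)\geq in_i$ by (d) and (f). Using (a), we obtain for all $k>i$
\[
 \frac{\log s_k(\eps_i)}{n_k}\geq i\prod_{l=i+1}^{k}(1-2^{-l})\geq\frac i2 .
\]
Since $\Ocal(x_k)$ is $1/k$-dense, $n_k\to\infty$. Therefore $\htop(g)\geq i/2$ for every $i$.
\end{proof}


\section{Proof of Theorem \ref{t.C}}\label{s.C}

We return to the setting of Section~\ref{ss.attractors}, now with any $u\geq1$. Let $g\colon X\to X$ have Lipschitz constant $L$ with respect to the adapted metric, and suppose that $g$ maps each periodic orbit of $f$ into itself. Fix periodic points $p$ and $q$ on different orbits and put $Z=\Ocal(p)\cup\Ocal(q)$. For $x\in W^u(p)\cap W^s(q)$ we have $\overline{\Ocal(x)}=\Ocal(x)\cup Z$, and the points of $\Ocal(x)$ are isolated in this set. The Lipschitz condition takes the place of the paths of Section~\ref{s.A}, by bounding the exponents that can occur.

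\begin{lemma}\label{l.bound}
If $x\in W^u(p)\cap W^s(q)$ and $g(x)=f^k(x)$ with $k\neq0$, then $\lambda^{-|k|}\leq L$.
\end{lemma}
\begin{proof}
The argument is symmetric under time reversal, so assume that $k>0$. By (H2), there is $w\in W^u(q)\cap W^s(q)$ outside $\overline{\Ocal(x)}$. The set
\[
 K=\big(\overline{\Ocal(x)}\cup\overline{\Ocal(w)}\big)\setminus\{f^k(x)\}
\]
is compact. Consider a pseudo-orbit which follows $\Ocal(x)$ from time $-\infty$ to a large positive time at which it is very close to $q$, then jumps to a backward iterate of $w$ very close to $q$, and follows $\Ocal(w)$ from there on. By (H3), for every $\eps>0$ some such pseudo-orbit is $\eps$-shadowed by the orbit of a point $x'$.

If $\eps$ is small, then $x'$ lies in the local unstable manifold of $x$, and $x'\neq x$ because its orbit passes close to $w$. Every point of $\overline{\Ocal(x')}$ other than $f^k(x')$ is within distance $\eps$ of $K$. On the other hand, $g(x')$ is within distance $L\eps$ of $f^k(x)\notin K$, and it belongs to $\overline{\Ocal(x')}$ by Lemma~\ref{l.closure}. So $g(x')=f^k(x')$ for small $\eps$, and hence
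\[
 d(f^k(x'),f^k(x))\leq L\,d(x',x).
\]
As $\eps\to0$, the point $x'$ tends to $x$ along a $C^1$ manifold tangent to $E^u$. This gives $\lambda^{-k}\leq L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
By Lemmas~\ref{l.closure} and~\ref{l.bound}, there is $k_0$ such that the finitely many closed sets
\[
 g^{-1}(Z)\qquad\text{and}\qquad\{x: g(x)=f^k(x)\}\quad(|k|\leq k_0)
\]
cover $W^u(p)\cap W^s(q)$. By (H2), they cover $X$. A point lying in two of them belongs to $Z$ or is periodic of period at most $2k_0$. Choose a periodic point $y\notin Z$ of minimal period greater than $2k_0$. The set $W^u(y)$ is connected and dense, and it contains no periodic point besides $y$. It therefore lies in a single one of the above sets, which must then be all of $X$. This set is not $g^{-1}(Z)$, because $g(y)\in\Ocal(y)$. Hence $g$ is an iterate of $f$.

Together with Lemma~\ref{l.power} and Proposition~\ref{p.data}, this proves (1). Point (2) follows from (1) and Proposition~\ref{p.escape}.
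\end{proof}


\end{document}
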